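\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Vc}{\mathscr{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Quest}{Question}
\numberwithin{equation}{section}

\title[Mishchenko-Fomenko algebras at an arbitrary shift]
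{Mishchenko-Fomenko algebras and regular sequences at an arbitrary shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B20, 17B08, 14B05}
\keywords{Mishchenko-Fomenko algebra, regular sequence, nilpotent bicone}

\begin{document}

\begin{abstract}
Anne Moreau proved that the Mishchenko-Fomenko algebra of a complex reductive
Lie algebra at a regular element is generated by a regular sequence.
We treat an arbitrary element. We show that the Mishchenko-Fomenko morphism is
always surjective and equidimensional, and we give a necessary and sufficient
condition for its flatness, which is explicit in the classical types.
Using a recent theorem on finite images of smooth varieties, we deduce that the
algebraic closure of the Mishchenko-Fomenko algebra is always generated by a
regular sequence. We also disprove Moreau's conjecture on centralizers.
\end{abstract}

\maketitle

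\section{Introduction}
Let $\g$ be a complex reductive Lie algebra of rank $\ell$ and $G$ its adjoint group.
A nondegenerate invariant symmetric form $(~|~)$ identifies the Poisson algebra
$S(\g)$ with $\C[\g]$. Let $p_1,\ldots,p_\ell$ be homogeneous free generators of
$S(\g)^\g$, of degrees $d_1,\ldots,d_\ell$, and set
$b:=\sum_i d_i=(\dim\g+\ell)/2$. Given $\xi\in\g$ and $p\in S(\g)^\g$, write
$$p(\xi+x)=\sum_{k\geq 0}p_{[k]}(x),$$
with $p_{[k]}$ homogeneous of degree $k$. The elements $p_{[k]}$ generate a
Poisson-commutative subalgebra $\F_\xi$ of $S(\g)^{\g^\xi}$, where $\g^\xi$ is the
centralizer of $\xi$. This is the {\em Mishchenko-Fomenko algebra} at $\xi$ \cite{MF}.
Let
$$\sigma_\xi\colon\g\longrightarrow\Spec\F_\xi$$
be the corresponding morphism.

\begin{Th}[Moreau \cite{Mo}]\label{Th:Mo}
If $\xi$ is regular, then the $b$ elements $(p_i)_{[k]}$, $1\leq k\leq d_i$, form a
regular sequence in $S(\g)$, and $\sigma_\xi$ is faithfully flat.
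\end{Th}

This extended work of Ovsienko \cite{Ov} in type A. The fibers for regular $\xi$
were studied further by Crooks and R\"oser \cite{CR}. At the other extreme,
$\F_0=S(\g)^\g$ and $\sigma_0$ is flat by a theorem of Kostant \cite{Ko}.
For arbitrary $\xi$, the transcendence degree of $\F_\xi$ is known to be
$$r(\xi):=\ell+\tfrac12\dim G\xi,$$
by Bolsinov's criterion \cite{Bol} and the equality ${\rm ind}\,\g^\xi=\ell$
\cite{CM2}; see \cite[Lemma 2.1]{MY}. Futorny-Molev \cite{FM} in type A, and
Molev-Yakimova \cite{MY} in types A and C, proved that $\F_\xi$ is a polynomial
algebra and admits a quantization for every $\xi$. To our knowledge, the following
question has not been answered even in these types.

\begin{Quest}
Does Theorem \ref{Th:Mo} extend to singular $\xi$, with $r(\xi)$ in place of $b$?
\end{Quest}

The statement about dimensions extends with no hypothesis.

\begin{Th}\label{Th:equi}
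For every $\xi\in\g$, the morphism $\sigma_\xi$ is surjective and all its fibers have
pure dimension $\dim\g-r(\xi)$. Every homogeneous system of parameters of $\F_\xi$
is a regular sequence of length $r(\xi)$ in $S(\g)$.
\end{Th}

Flatness can fail, and we determine when it does. Let $\xi=\xi_s+\xi_n$ be the
Jordan decomposition and $\lv:=\g^{\xi_s}$. Denote by $\ord_y$ the order of
vanishing of a polynomial at a point $y$, and consider the following condition on $\xi$:

\smallskip
$(\ast)$: $S(\lv)^{\lv}$ has homogeneous free generators $u_1,\ldots,u_\ell$ such that
$$\sum_{i=1}^\ell\ord_{\xi_n}(u_i)=\tfrac12(\dim\g^\xi+\ell).$$
It says that the nilpotent element $\xi_n$ of $\lv$ has a {\em good generating system}
in the sense of Panyushev, Premet and Yakimova \cite{PPY}.

\begin{Th}\label{Th:flat}
For $\xi\in\g$, the following conditions are equivalent:
\begin{enumerate}
\item $\F_\xi$ is generated by a homogeneous regular sequence of $S(\g)$,
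\item $\sigma_\xi$ is flat,
\item $\F_\xi$ is a polynomial algebra,
\item $\xi$ satisfies $(\ast)$.
\end{enumerate}
When they hold, $S(\g)$ is a free $\F_\xi$-module.
\end{Th}

Call a part $\mu$ of a partition {\em exposed} if $\mu$ is even and the number of odd
parts larger than $\mu$, counted with multiplicity, is even.

\begin{Co}\label{Co:list}
The conditions of Theorem \ref{Th:flat} hold if $\xi$ is regular, if $\xi$ is
semisimple, and for every $\xi$ if $\g$ has type A or C.

Let $\g=\mathfrak{so}_N(\C)$, and let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ list
the sizes of the Jordan blocks of $\xi$ with eigenvalue $0$. Then the conditions hold
if and only if either every exposed part equals $\lambda_1$, or
$\lambda=(\lambda_1^{2m},\mu^2)$ with $\lambda_1>\mu$ both even.
\end{Co}

For instance, $\sigma_\xi$ is not flat for a nilpotent $\xi\in\mathfrak{so}_{10}(\C)$ of
type $(3,3,2,2)$. In types A and C, lifting a homogeneous basis of $S(\g)$ over
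$\F_\xi$ shows that $U(\g)$ is free over the quantization of \cite{FM,MY}, for every $\xi$.

Flatness is always restored by a canonical finite extension. Let $\Fb_\xi$ be the
algebra of elements of $S(\g)$ that are algebraic over $\F_\xi$. For regular $\xi$,
the algebra $\F_\xi$ is maximal Poisson-commutative \cite{PY}, so that $\Fb_\xi=\F_\xi$.
The next statement is thus Theorem \ref{Th:Mo} with the hypothesis on $\xi$ removed.

\begin{Th}\label{Th:closure}
For every $\xi\in\g$, the algebra $\Fb_\xi$ is polynomial in $r(\xi)$ homogeneous
generators, which form a regular sequence in $S(\g)$. In particular $S(\g)$ is free
over $\Fb_\xi$. Moreover, $\Fb_\xi$ is finite over $\F_\xi$, and it is the unique
maximal Poisson-commutative subalgebra of $S(\g)^{\g^\xi}$ containing $\F_\xi$.
\end{Th}

Theorem \ref{Th:closure} combines Theorem \ref{Th:equi} with a result quoted from
recent preprints, stated below as Theorem \ref{Th:quot}. None of our other results
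depends on these preprints.

The proof in \cite{Mo} rests on the results of \cite{CM1} on the nilpotent bicone,
which control its fibers over regular nilpotent elements. In Section \ref{sec:bicone}
we bound all its fibers by a symplectic argument. Theorems \ref{Th:equi} and
\ref{Th:flat} are proved in Sections \ref{sec:equi} and \ref{sec:flat},
Corollary \ref{Co:list} in Section \ref{sec:classical}, and
Theorem \ref{Th:closure} in Section \ref{sec:closure}.
In Section \ref{sec:cent} we show that the extension of Theorem \ref{Th:Mo} to
centralizers conjectured in \cite{Mo} is false.

\section{Fibers of the nilpotent bicone}\label{sec:bicone}
Let $\Nc$ be the nilpotent cone of $\g$; it has dimension $\dim\g-\ell$.
The {\em nilpotent bicone} \cite{CM1} is the set
$$\widetilde{\Nc}=\{(x,y)\in\g\times\g\;|\;sx+ty\in\Nc\text{ for all }s,t\in\C\}.$$
For $\xi\in\g$, let $\Vc_\xi$ be the set of common zeros of the $(p_i)_{[k]}$,
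$1\leq k\leq d_i$. It is the fiber of $\sigma_\xi$ through $0$. If $e$ is nilpotent, then
$\Vc_e=\{x\;|\;(x,e)\in\widetilde{\Nc}\}$.

\begin{Pro}\label{Pro:fiber}
For every $e\in\Nc$, we have $\dim\Vc_e\leq\dim\g-r(e)$.
\end{Pro}

We view $sx+ty$ as a Higgs field on $\mathbb{P}^1$ with three poles, and adapt
Ginzburg's proof that the global nilpotent cone is isotropic \cite{Gi}.
See \cite{BKV} for parahoric Higgs bundles.

Let $\B$ be the variety of Borel subalgebras, and let $\theta$ be the Liouville form on
$$T^*\B=\{(\bo,x)\;|\;x\in[\bo,\bo]\}.$$
A nilpotent orbit $O$ carries the invariant $1$-form $\alpha_O$ given at $x$ by
$[a,x]\mapsto(x|a)$. It is well defined since $x\in[\g,x]$. The form
$\omega_O:={\rm d}\alpha_O$ is the Kirillov-Kostant symplectic form, up to sign.

\begin{Lem}\label{Lem:forms}
Let $Z$ be a smooth variety and $\phi=(\bo,x)\colon Z\to T^*\B$ a morphism such that
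$x(Z)\subset O$. Then $\phi^*{\rm d}\theta=x^*\omega_O$.
\end{Lem}

\begin{proof}
Fix $\bo_0\in\B$. Locally on $Z$ we can write $\phi=g.(\bo_0,n)$, where $g$ is a
morphism to $G$ and $n$ a morphism to $O\cap[\bo_0,\bo_0]$. Then
$$\phi^*\theta=(n\,|\,g^{-1}{\rm d}g),\qquad
x^*\alpha_O=(n\,|\,g^{-1}{\rm d}g)+n^*\alpha_O.$$
The variety $O\cap[\bo_0,\bo_0]$ is isotropic in $O$, and so are its subvarieties
\cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}. Hence $n^*\omega_O=0$, and the lemma
follows by differentiation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:fiber}]
The variety $\widetilde{\Nc}\cap(\g\times Ge)$ has dimension $\dim\Vc_e+\dim Ge$.
Let $Z$ be a smooth irreducible locally closed subset of that dimension, with
projections $x,y\colon Z\to\g$.

The element $x+ty$ is nilpotent over the field $K=\C(Z)(t)$. It lies in the
nilradical of its Jacobson-Morozov parabolic subalgebra, which is defined over $K$.
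As $G$ is split, this parabolic subalgebra contains a Borel subalgebra defined over $K$.
We obtain a rational map $\beta\colon Z\times\mathbb{P}^1\dashrightarrow\B$ such that
$sx(z)+ty(z)$ lies in the derived algebra of $\beta(z,[s:t])$. Since $\B$ is projective,
the indeterminacy locus of $\beta$ has codimension at least $2$, so it does not
dominate $Z$. After shrinking $Z$, we may assume that $\beta$ is a morphism and that
$x$, $y$, $x+y$ take values in fixed nilpotent orbits $O_1$, $O_2=Ge$, $O_3$.

For $(s,t)\in\C^2\setminus\{0\}$, define
$$\phi_{s,t}\colon Z\longrightarrow T^*\B,\qquad
z\longmapsto\big(\beta(z,[s:t]),\,sx(z)+ty(z)\big).$$
For a fixed tangent vector $v$ to $Z$, the function $(s,t)\mapsto(\phi_{s,t}^*\theta)(v)$
is regular on $\C^2\setminus\{0\}$ and homogeneous of degree $1$. It is therefore
linear, whence
$$\phi_{1,1}^*\theta=\phi_{1,0}^*\theta+\phi_{0,1}^*\theta.$$
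By Lemma \ref{Lem:forms}, the immersion $(x,y,x+y)\colon Z\to O_1\times O_2\times O_3$
is isotropic for the symplectic form $\omega_{O_1}+\omega_{O_2}-\omega_{O_3}$. Thus
$$\dim\Vc_e+\dim Ge\leq\tfrac12(\dim O_1+\dim O_2+\dim O_3)
\leq\dim\g-\ell+\tfrac12\dim Ge,$$
which is the required inequality.
\end{proof}

\section{Proof of Theorem \ref{Th:equi}}\label{sec:equi}
Fix $\xi\in\g$ and set $r:=r(\xi)$. By Borho and Kraft \cite{BoK} (see also
\cite[\S1.3]{MY}), the closure of $\C^*G\xi$ contains a nilpotent element $e$ with
$\dim Ge=\dim G\xi$. The function $\eta\mapsto\dim\Vc_\eta$ is constant on $\C^*G\xi$.
It is upper semicontinuous on $\g$, because the $\Vc_\eta$ form a closed family of
cones. So Proposition \ref{Pro:fiber} gives
\begin{equation}\label{eq:upper}
\dim\Vc_\xi\leq\dim\Vc_e\leq\dim\g-r.
\end{equation}

Let us recall why $\dim\F_\xi\leq r$. Write $\nabla$ for the gradient. For invariant $p$,
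the homogeneous components of the identity $[\xi+x,\nabla p(\xi+x)]=0$ are
\begin{equation}\label{eq:rec}
[\xi,\nabla p_{[k]}(x)]+[x,\nabla p_{[k-1]}(x)]=0,\qquad k\geq1.
\end{equation}
Take $x$ regular, and let $L$ be the span of all the $\nabla p_{[k]}(x)$.
Then $[\xi,L]=[x,L]$ by \eqref{eq:rec}, and $([x,L]\,|\,L)=0$ by Poisson commutativity.
Hence the image of $L$ in the symplectic space $\g/\g^\xi$ is isotropic, and
$$\dim L\leq\ell+\dim[x,L]=\ell+\dim[\xi,L]\leq r.$$
This proves $\dim\F_\xi\leq r$.

Since $\sigma_\xi$ is dominant, every component of a fiber has dimension at least
$\dim\g-\dim\F_\xi$. Comparing with \eqref{eq:upper}, we get $\dim\F_\xi=r$ and
$\dim\Vc_\xi=\dim\g-r$.

Let $f=(f_1,\ldots,f_r)$ be a homogeneous system of parameters of $\F_\xi$. Its zero set
in $\g$ is $\Vc_\xi$, so it is a regular sequence in the Cohen-Macaulay ring $S(\g)$.
Then $S(\g)$ is free over $\C[f]$, and the fibers of $f\colon\g\to\C^r$ have dimension
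$\dim\g-r$. Each fiber of $\sigma_\xi$ lies in one of them, so it has pure dimension
$\dim\g-r$ if it is nonempty.

Finally, choose a linear subspace $E\subset\g$ of dimension $r$ with
$E\cap\Vc_\xi=\{0\}$. By the graded Nakayama lemma, $E\to\Spec\F_\xi$ is finite.
Its target is irreducible of dimension $r$, so it is surjective. \qed

\section{Proof of Theorem \ref{Th:flat}}\label{sec:flat}
The algebra $S(\g)$ is free over any subalgebra generated by a homogeneous regular
sequence, so (1) implies (2) and the last assertion. If (2) holds, then $\F_\xi$ is
regular at its augmentation ideal \cite[Theorem 23.7]{Mat}, hence polynomial.
If (3) holds, then $\F_\xi$ has homogeneous free generators, and
Theorem \ref{Th:equi} gives (1). It remains to compare (3) and (4).

Set $r:=r(\xi)$, and note that $\frac12(\dim\g^\xi+\ell)=b+\ell-r$.
Let $\m$ be the ideal of elements of $S(\g)^\g$ vanishing at $\xi$.
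The $\ell$-dimensional space $T:=\m/\m^2$ has two filtrations. For $k\geq1$, let $U_k$
be the image of $\{p\in\m\;|\;\ord_\xi p\geq k\}$, and let $D_k$ be spanned by the classes
of the $p_i-p_i(\xi)$ with $d_i\leq k$. Put $\nu:=\sum_{k\geq1}\dim U_k$.

\begin{Lem}\label{Lem:filt}
We have $U_{k+1}\cap D_k=0$ for all $k$. Moreover, $\nu$ is the maximum of
$\sum_i\ord_{\xi_n}(u_i)$ over all systems of homogeneous free generators
$u_1,\ldots,u_\ell$ of $S(\lv)^\lv$.
\end{Lem}

\begin{proof}
Define $\rho\colon S(\g)^\g\to S(\lv)^\lv$ by $\rho(p)(y)=p(\xi_s+y)$. The map
$G\times\lv\to\g$, $(g,y)\mapsto g(\xi_s+y)$, is smooth at $(1,\xi_n)$, since
${\rm ad}\,\xi$ is invertible on $[\g,\xi_s]$. Hence $\ord_\xi p=\ord_{\xi_n}\rho(p)$.

Let $\m_\lv$ be the augmentation ideal of $S(\lv)^\lv$. The Weyl group of $\lv$ is the
stabilizer of $\xi_s$ in that of $\g$. So, by Chevalley's restriction theorem, $\rho$ is
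\'etale at $\m_\lv$ and induces isomorphisms
$S(\g)^\g/\m^j\cong S(\lv)^\lv/\m_\lv^j$ for all $j$. Elements of $\m_\lv^j$ vanish to order
at least $j$ at $\xi_n$. Therefore $\rho$ identifies $T$ with the graded space
$\m_\lv/\m_\lv^2$, and $U_k$ with the image of the ideal
$\{u\;|\;\ord_{\xi_n}u\geq k\}$.

This ideal is homogeneous, because $\xi_n$ is conjugate in $\lv$ to its nonzero
multiples. Its nonzero homogeneous elements have degree at least $k$. On the other hand
$D_k$ lies in degrees at most $k$, as $\rho$ does not raise degrees. This proves the first
assertion.

For any system of generators as in the statement, at most $\dim U_k$ of them have order
at least $k$, so the sum of the orders is at most $\nu$. To get equality, choose a
homogeneous basis of $\m_\lv/\m_\lv^2$ adapted to the $U_k$, and lift each vector to a
homogeneous element of the corresponding ideal.
\end{proof}

Choose a basis $\tau_1,\ldots,\tau_\ell$ of $T$ such that each $U_k$ and each $D_k$ is
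spanned by a part of it; this is possible for any two flags. Number it so that $d_i$ is
the least $k$ with $\tau_i\in D_k$, and let $m_i$ be the largest $k$ with
$\tau_i\in U_k$. Then $\sum m_i=\nu$, and $m_i\leq d_i$ by Lemma \ref{Lem:filt}.
We use two representatives of $\tau_i$. The first, $q_i$, satisfies $\ord_\xi q_i=m_i$.
The second, $q_i'$, is a linear combination of the $p_j-p_j(\xi)$ with $d_j\leq d_i$.
The elements $\tilde p_i:=(q_i')_{[d_i]}$ are again homogeneous free generators of
$S(\g)^\g$.

Let $\F_+$ be the augmentation ideal of $\F_\xi$ and $M:=\F_+/\F_+^2$. For $k\geq1$, the
map $p\mapsto p_{[k]}$ sends $\m^2$ into $\F_+^2$, and induces a surjection from $T$ onto
the component of degree $k$ of $M$. The two representatives show that it kills $\tau_i$
unless $m_i\leq k\leq d_i$. Hence $\F_\xi$ is generated by the $b+\ell-\nu$ elements
$$f_{i,k}:=(q_i)_{[k]},\qquad 1\leq i\leq\ell,\quad m_i\leq k\leq d_i.$$
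In particular $\nu\leq b+\ell-r$. By Lemma \ref{Lem:filt}, equality is equivalent to
$(\ast)$. If it holds, $\F_\xi$ has dimension $r$ and $r$ generators, so (4) implies (3).
For nilpotent $\xi$, this count of generators is the one used in \cite{MY}.

Conversely, assume (3). Then $\dim M=r$, and homogeneous elements of $\F_+$ with linearly
independent classes in $M$ are algebraically independent. To prove (4), it suffices to
show that the classes of the $f_{i,k}$ are linearly independent. Suppose not, and let $k$
be the least degree of a dependence. We then have a relation
\begin{equation}\label{eq:rel}
\sum_{i\,:\,m_i\leq k\leq d_i}c_if_{i,k}=P(f_{i,j}\,;\,j<k),
\end{equation}
where the $c_i\in\C$ are not all zero and $P$ is weighted homogeneous of degree $k$.
In particular $P$ has no constant or linear term. By the choice of $k$, the $f_{i,j}$ with
$j<k$ are algebraically independent.

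By \eqref{eq:rec}, $[\xi,\nabla f_{i,j}]$ is zero if $j=m_i$ and equals
$-[x,\nabla f_{i,j-1}]$ if $j>m_i$. Applying $[\xi,\nabla(\cdot)]$ to \eqref{eq:rel}, we
find that the polynomial map
$$w:=\sum_{i\,:\,m_i<k\leq d_i}c_i\nabla f_{i,k-1}
-\sum_{\substack{i,j\,:\,j<k\\ m_i<j\leq d_i}}
\frac{\partial P}{\partial f_{i,j}}\,\nabla f_{i,j-1}$$
satisfies $[x,w(x)]=0$. For regular $x$, the $\nabla\tilde p_i(x)$ form a basis of $\g^x$,
and the nonregular elements have codimension at least $2$ \cite{Ko}. Hence
$w=\sum_i a_i\nabla\tilde p_i$ with $a_i\in S(\g)$. As $w$ is homogeneous of degree $k-2$,
only indices with $d_i<k$ occur in this sum.

Now $\tilde p_i$ and $f_{i,d_i}$ have the same class in $M$. So the elements
$$f_{i,j}\quad(m_i\leq j<\min(k,d_i)),\qquad\tilde p_i\quad(d_i<k)$$
are algebraically independent, and their gradients are linearly independent over
$\C(\g)$. Comparing the two expressions for $w$, we see that $c_i=0$ when $m_i<k$, and that
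$P$ involves only the variables $f_{i,m_i}$. Substitute $q_i$ for $f_{i,m_i}$ and set
$$q:=\sum_{i\,:\,m_i=k}c_iq_i-P(q_i\,;\,m_i<k).$$
Then $\ord_\xi q\geq k$, and $q_{[k]}=0$ by \eqref{eq:rel}. So the class
$\sum_{m_i=k}c_i\tau_i$ of $q$ is a nonzero element of $U_{k+1}$. This is impossible, as
$U_{k+1}$ is spanned by the $\tau_i$ with $m_i>k$. \qed

\section{Classical Lie algebras}\label{sec:classical}
We prove Corollary \ref{Co:list}. If $\xi$ is regular, all the orders in $(\ast)$ equal $1$.
If $\xi$ is semisimple, they are the degrees of the $u_i$. In both cases $(\ast)$ holds.

The Mishchenko-Fomenko algebra of a product is the tensor product of those of the factors.
So, by Theorem \ref{Th:flat}, $(\ast)$ can be tested on the components of $\xi_n$ in the
factors of $\lv$. In types A and C, the simple factors of $\lv$ have type A or C, and all
their nilpotent elements have good generating systems \cite[Theorems 4.2 and 4.4]{PPY}.
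In the orthogonal case, $\lv$ is the product of $\mathfrak{so}(\ker\xi_s)$ and general
linear Lie algebras.

We may thus assume that $\xi=e$ is nilpotent in $\g=\mathfrak{so}(V)$, where $V$ has
dimension $N\geq3$ and bilinear form $\langle~,~\rangle$. Let
$\lambda=(\lambda_1,\ldots,\lambda_\kappa)$ be the partition of $e$. Sufficient conditions
for $(\ast)$, and examples where it fails, are given in \cite{PPY,CM3}. We shall compute
$\F_e$ itself. The square roots that appear have counterparts for Hitchin systems of
type D, found in \cite{BK,WWW}.

Set $s_k:=\lambda_1+\cdots+\lambda_k$, and let $k(j)$ be the least $k$ with $s_k\geq j$.
Define invariants $c_j$ by $\det(z-x)=\sum_jc_j(x)z^{N-j}$, and put
$\gamma_k:=(c_{s_k})_{[k]}$ for $0\leq k\leq\kappa$. The {\em interval} of a part $\mu$ is
$[a,a']$, where $\lambda_i=\mu$ exactly for $a<i\leq a'$. Even parts have even multiplicity,
so $a$ and $a'$ are even if $\mu$ is exposed.

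\begin{Lem}\label{Lem:square}
We have $\ord_ec_j\geq k(j)$ for all $j$. If $[a,a']$ is the interval of an exposed part,
there are $h_i\in S(\g)$, homogeneous of degree $i$, such that
\begin{equation}\label{eq:square}
\sum_{k=a}^{a'}\gamma_k\,y^{a'-k}=\Big(\sum_{i=a/2}^{a'/2}h_i\,y^{a'/2-i}\Big)^2
\end{equation}
in $S(\g)[y]$.
\end{Lem}

\begin{proof}
Choose a Jordan basis $e^jw_i$, $0\leq j<\lambda_i$, in which chains of different lengths are
orthogonal; an $\mathfrak{sl}_2$-triple provides one. Put $v_i:=e^{\lambda_i-1}w_i$. For
$x\in\g$, define a $\kappa\times\kappa$ matrix $X$ by $xv_j\equiv\sum_iX_{ij}w_i$ modulo $eV$.

In the matrix of $z-e-tx$, delete the columns of the $v_i$ and the rows of the $w_i$. The
remaining block is invertible over $S(\g)[[z,t]]$. Its Schur complement equals
$\diag(z^{\lambda_i})$ at $t=0$, and $-tX+O(t^2)$ at $z=0$. So this complement is
$\diag(z^{\lambda_i})-t\tilde X$ with $\tilde X\equiv X$ modulo $(z,t)$, and
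$$\det(z-e-tx)=u\sum_{J\subset\{1,\ldots,\kappa\}}(-t)^{|J|}\,
z^{N-\lambda_J}\det\tilde X_J.$$
Here $u$ is a series with constant term $1$, $\lambda_J=\sum_{i\in J}\lambda_i$, and
$\tilde X_J$ is the principal submatrix indexed by $J$. The coefficient of $t^kz^{N-j}$ on the
left is $(c_j)_{[k]}$. Since $\lambda_J\leq s_{|J|}$, we get the first assertion, and also
$$\gamma_k=(-1)^k\sum_{|J|=k,\ \lambda_J=s_k}\det X_J.$$
Thus the left side of \eqref{eq:square} is $\det(y\Delta-X')$, where $X'$ is the leading
$a'\times a'$ block of $X$ and $\Delta=\diag(0^a,1^{a'-a})$.

Since $\ker e=(eV)^\perp$, the matrix $Q=(\langle v_i,w_j\rangle)$ is invertible and
$QX=(\langle v_i,xv_j\rangle)$, which is skew-symmetric. Moreover $Q$ is block diagonal
according to the lengths of the chains, and its block for an even length is skew-symmetric.
Let $Q'$ be its leading $a'\times a'$ block. Then $Q'(y\Delta-X')$ is skew-symmetric of even
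size. Its Pfaffian, divided by a square root of $\det Q'$, gives \eqref{eq:square}.
\end{proof}

Let $I$ be the set of integers lying in the interval of some exposed part, and $\delta$ the
number of odd elements of $I$. There are $2\delta$ exposed parts, counted with multiplicity.
In \eqref{eq:square} we have $h_{a/2}^2=\gamma_a$ and $h_{a'/2}^2=\gamma_{a'}$. So we can choose
the signs successively so that $h_0=1$ if $0\in I$, and so that the two definitions agree at a
common endpoint of two intervals. Then $h_i$ is defined whenever $2i\in I$.

The algebra $S(\g)^\g$ is freely generated by the $c_j$ with $j$ even and $0<j<N$, together
with a square root $\pf$ of $c_N$ if $N$ is even. By Lemma \ref{Lem:square}, $\F_e$ is generated
by the corresponding elements
\begin{equation}\label{eq:list}
(c_j)_{[k]}\quad(k(j)\leq k\leq j),\qquad\pf_{[k]}\quad(\kappa/2\leq k\leq N/2).
\end{equation}
This list has $b+\ell-\Sigma$ members, where $\Sigma$ is the sum of the $\ell$ lower bounds
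for $k$. Let $\epsilon_k\in\{0,1\}$ be the parity of $s_k$, and $o$ the number of odd parts. Then
\begin{align*}
2\Sigma&=\sum_{k=1}^\kappa k(\lambda_k+\epsilon_{k-1}-\epsilon_k)-\kappa(1-\epsilon_\kappa)\\
&=\sum_{k=1}^\kappa k\lambda_k-\#\{1\leq k\leq\kappa\;|\;\epsilon_{k-1}=0\}
=\sum_{k=1}^\kappa k\lambda_k-\lceil o/2\rceil-2\delta.
\end{align*}
The classical formula $\dim\g^e=\frac12\big(\sum_k(2k-1)\lambda_k-o\big)$ gives
$\dim\g^e+\ell=\sum_kk\lambda_k-\lceil o/2\rceil$. So the list \eqref{eq:list} has
$r(e)+\delta$ members.

Each nonzero $k\in I$ singles out one member: $\gamma_k$ if $k<\kappa$, and
$\pf_{[\kappa/2]}=\pm h_{\kappa/2}$ if $k=\kappa$. Let $C$ be the algebra generated by these
members. It is contained in
$$H:=\C[h_i\,;\,2i\in I,\ i>0].$$
Replacing these members by the generators $h_i$ of $H$, we obtain $r(e)$ elements that generate
an algebra containing $\F_e$. They are therefore algebraically independent. Hence $\F_e$ is a
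polynomial ring over $C$, and it is a polynomial algebra if and only if $C$ is one.
By \eqref{eq:square}, the generators of $C$ vanish simultaneously only at the origin of
$\Spec H$, so $H$ is finite over $C$.

Let $2m$ be the multiplicity of $\lambda_1$ if $\lambda_1$ is even, and let $m=0$ otherwise. The
coefficients of a monic polynomial are polynomials in those of its square, so
$h_1,\ldots,h_m\in C$. Also $h_{\kappa/2}\in C$ if $\kappa\in I$. Thus $C=H$ in both cases listed
in Corollary \ref{Co:list}.

Conversely, suppose that $C$ is polynomial and that $\mu<\lambda_1$ is exposed, with interval
$[2p,2q]$, $1\leq p<q$. Then $H$ is free over $C$, so $H\cap\Frac C=C$. Dividing \eqref{eq:square}
by $\gamma_{2p}=h_p^2\in C$ shows that $h_i/h_p\in\Frac C$ for $p\leq i\leq q$. Hence $h_ih_j\in C$
for $p\leq i,j\leq q$. If $h_p\notin C$, then $h_p^2$ is irreducible in the factorial ring $C$. It
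divides $(h_ph_{p+1})^2$ in $C$, hence it divides $h_ph_{p+1}$, which is absurd. So $h_p\in C$, and
then $h_p,\ldots,h_q\in C$.

But, as polynomials in the $h_i$, the generators of $C$ have linear parts involving only
$h_1,\ldots,h_m$ and possibly $h_{\kappa/2}$. Since $m\leq p<q\leq\kappa/2$, this forces $p=m$ and
$q=p+1=\kappa/2$. So $\lambda_1$ is even and $\lambda=(\lambda_1^{2m},\mu^2)$. \qed

\begin{Rem}
For every nilpotent $e\in\mathfrak{so}(V)$, the $r(e)$ elements constructed above have zero set
$\Vc_e$. They form an explicit regular sequence generating a finite extension of $\F_e$.
For $\lambda=(3,3,2,2)$ we have $C=\C[h_1^2,h_1h_2,h_2]$, so $\F_e$ is not even normal.
\end{Rem}

\section{Proof of Theorem \ref{Th:closure}}\label{sec:closure}
We use the following result without reproving it.

\begin{Th}[\cite{Loc}; see also \cite{Fin}]\label{Th:quot}
Let $X\to Y$ be a finite surjective morphism of complex varieties, with $X$ smooth and $Y$
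normal. Then $Y$ has quotient singularities: each analytic germ of $Y$ is isomorphic to
$(\C^{\dim Y},0)/\Gamma$ for some finite linear group $\Gamma$.
\end{Th}

The passage from quotient singularities to smoothness follows an idea of Gurjar for
equidimensional representations; see the account in \cite{Loc}. For the finiteness step,
compare \cite[Corollary 2.3]{CM3}.

Take $r$, $f$ and $E$ as in Section \ref{sec:equi}, and let $y$ be a basis of the linear forms
vanishing on $E$. Then $(f,y)$ is a homogeneous system of parameters of $S(\g)$, so $S(\g)$ is
finite over the polynomial ring $\C[f,y]$. The minimal polynomial over $\C(f)$ of an element of
$\Fb_\xi$ stays irreducible over $\C(f,y)$. Its coefficients thus lie in
$\C(f)\cap\C[f,y]=\C[f]$, and $\Fb_\xi$ is integral over $\C[f]$. Its fraction field is finite
over $\C(f)$, being algebraic and contained in $\C(\g)$. Hence $\Fb_\xi$ is finite over $\C[f]$,
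and so over $\F_\xi$. It is normal because $S(\g)$ is, and graded because it is stable under
dilations.

Let $Y:=\Spec\Fb_\xi$ and let $\pi\colon\g\to Y$ be the natural morphism. Its fibers lie in those
of $f$, so they have dimension at most $\dim\g-r$. Its restriction to $E$ is finite and
surjective. By Theorem \ref{Th:quot}, the germ of $Y$ at its vertex $\pi(0)$ is
$(\C^r,0)/\Gamma$. By the Chevalley-Shephard-Todd theorem, we may assume that $\Gamma$ contains no
pseudo-reflection. Then $\Gamma$ is the local fundamental group, at the vertex, of the smooth
locus $U$ of $Y$. The contracting action of $\C^*$ identifies this group with $\pi_1(U)$.

By Riemann's existence theorem, the universal cover $U'\to U$ is a finite \'etale morphism of
degree $|\Gamma|$. In particular $U'$ is quasi-affine. Since $Y$ is normal, the bound on the
fibers of $\pi$ shows that $\Omega:=\pi^{-1}(U)$ has a complement of codimension at least $2$ in
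$\g$. So $\Omega$ is simply connected and $\C[\Omega]=S(\g)$. The pull-back of $U'$ to $\Omega$ is
therefore trivial, and $\pi$ lifts to a dominant morphism $\Omega\to U'$. This gives inclusions
$$\Fb_\xi\subset\C[U']\subset S(\g),$$
of which the first is algebraic. Hence $\C[U']=\Fb_\xi$, and $U'\to U$ is birational. Thus
$\Gamma$ is trivial and $Y$ is smooth at its vertex. So $\Fb_\xi$ is polynomial in $r$ homogeneous
generators. Their zero set is $\Vc_\xi$, of codimension $r$, and they form a regular sequence.

A derivation of $S(\g)$ that kills $\F_\xi$ also kills $\Fb_\xi$. It follows that $\Fb_\xi$ is
Poisson-commutative and contained in $S(\g)^{\g^\xi}$. Every Poisson-commutative subalgebra of
$S(\g)^{\g^\xi}$ has transcendence degree at most $r$, by \cite[Proposition 1.1]{MY} and the
equality ${\rm ind}\,\g^\xi=\ell$ \cite{CM2}. If such a subalgebra contains $\F_\xi$, it is
therefore contained in $\Fb_\xi$. \qed

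\section{Centralizers of nilpotent elements}\label{sec:cent}
The algebra $\F_\xi(\q)\subset S(\q)$ is defined in the same way for any Lie algebra $\q$ and any
$\xi\in\q^*$. Suppose that $\q=\g^e$, where $e$ is nilpotent and satisfies $(\ast)$, and that the
singular set of $\q^*$ has codimension at least $3$. Conjecture 1 of \cite{Mo} predicts that the
free generators of $\F_\xi(\q)$ form a regular sequence for every regular $\xi\in\q^*$. As
recalled there, the hypotheses hold for all nilpotent $e$ in type A. The next example disproves
the conjecture, and so also answers \cite[Question 1]{Mo} negatively.

\begin{Pro}
Let $\q$ be the centralizer of a nilpotent element of type $(3,3,3)$ in $\mathfrak{sl}_9(\C)$.
There is no regular $\xi\in\q^*$ for which the homogeneous free generators of $\F_\xi(\q)$ form a
regular sequence.
\end{Pro}

\begin{proof}
We may work in $\mathfrak{gl}_9(\C)$, which only adds a central direct factor and one linear
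generator. Then $\q=\mathfrak{gl}_3(\C)\otimes\C[t]/(t^3)$. The coefficient of $t^2$ in $\tr(xy)$ is
a nondegenerate invariant form, which identifies $\q^*$ with $\q$. Write $x=x_0+x_1t+x_2t^2$.
By \cite{RT}, $S(\q)^\q$ is freely generated by the coefficients of $1,t,t^2$ in $\tr(x^i)$,
$i=1,2,3$.

So, for regular $\xi$, the algebra $\F_\xi(\q)$ has the $18$ free generators $F_{i,a,k}$ with
$1\leq a\leq i\leq3$ and $0\leq k\leq2$ \cite{PY}. Here $F_{i,a,k}$ is the component of degree $a$
in $x$ of the coefficient of $t^k$ in $\tr\big((\xi+x)^i\big)$. If $k<a$, each monomial of
$F_{i,a,k}$ contains an entry of $x_0$. There are $1+3+6=10$ such triples $(i,a,k)$, whereas the
subspace $x_0=0$ has codimension $9$. The zero set of all the generators thus has codimension at
most $9+8=17<18$.
\end{proof}

\end{document}
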